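\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=(\alph*),itemsep=2pt,topsep=3pt}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\bR}{\mathbf R}
\newcommand{\me}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\LOCAL}{\textsf{LOCAL}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\SubExp}{SubExp}
\DeclareMathOperator{\MT}{M}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Bl}{Block}
\DeclareMathOperator{\diag}{diag}

\title{Moser--Tardos Algorithm with no random bits\\ and a bounded number of steps}
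\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cs\'oka, Grabowski, M\'ath\'e, Pikhurko and Tyros showed that on graphs of subexponential growth the parallel Moser--Tardos Algorithm needs only a constant expected number of random bits. We prove that it can be made to stop after a constant number of steps, with no random bits at all: given a sparse partition of the graph, each variable computes its list of values from a ball of constant radius. This holds under Shearer's condition with any fixed slack, and also for exponential growth of sufficiently small rate. The proof rests on a nonlinear form of Beck--Fiala rounding.

It follows that on every class of graphs of uniformly subexponential growth the Lov\'asz Local Lemma can be solved in $O(\log^*n)$ deterministic rounds of the \LOCAL{} model, for arbitrary random variables and up to Shearer's threshold. Both the number of rounds and the threshold are optimal. We also obtain a continuous Local Lemma for free actions of groups of subexponential growth.
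\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We consider colouring problems in the framework of Cs\'oka, Grabowski, M\'ath\'e, Pikhurko and Tyros~\cite{CGMPT}. Fix an integer $b>1$ and identify it with the set of colours $\{0,\dots,b-1\}$. Let $G$ be a digraph of bounded degree, and write $\Var(x)$ for the out-neighbourhood of a vertex $x$. A \emph{local rule} $\bR$ gives, for each $x$, a set $\bR(x)\subset b^{\Var(x)}$ of permitted colourings. We view $x$ as a clause with variables $\Var(x)$, and we look for a colouring of $V(G)$ which \emph{satisfies} $\bR$, meaning that every clause sees a permitted colouring. A uniformly random colouring violates the clause $x$ with probability
\[
p(x):=1-|\bR(x)|\,b^{-|\Var(x)|}.
\]
The Lov\'asz Local Lemma (LLL) of~\cite{EL} says that a solution exists when these probabilities are small. Its sharp symmetric form is due to Shearer.

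\begin{theorem}[Shearer~\cite{Shearer}]\label{thm-shearer}
Suppose that each clause shares variables with at most $D\ge2$ other clauses and that, for all $x$,
\[
p(x)<p_D:=\frac{(D-1)^{D-1}}{D^D}.
\]
Then some colouring satisfies $\bR$.
\end{theorem}

Since $p_D>1/(\me D)$, this contains the familiar condition $p(x)\le 1/(\me\Delta)$, where $\Delta=D+1$. Shearer also found the optimal condition for a given dependency graph and unequal probabilities. We recall it in Subsection~\ref{subsec-notation}.

The Moser--Tardos Algorithm (MTA) of~\cite{MT} finds a solution by resampling the variables of violated clauses. In its parallel form, one step resamples a maximal family of violated clauses with disjoint sets of variables. Kolipaka and Szegedy~\cite{KS} analysed the MTA under Shearer's condition, and deterministic polynomial time versions appear in~\cite{MT,CGH,Harris}.

Call $f\colon\NN\to\NN_+$ \emph{subexponential} if $\log f(r)=o(r)$, and let $\mathcal C(f)$ consist of the graphs whose balls of radius $r$ have at most $f(r)$ vertices for all $r$. The main theorem of~\cite{CGMPT} shows that for $G\in\mathcal C(f)$ and $p\le1/(\me\Delta)-c$, distant variables may share their random bits, so that a constant expected number of bits serves the whole graph. That theorem bounds how often a variable is resampled. It does not bound when this happens: a chain of resamplings may arrive from far away after any number of steps. So it does not make the final colour of a vertex a function of a bounded neighbourhood.

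\paragraph{Main result.}
Theorem~\ref{thm-main} removes this limitation. Suppose that $G\in\mathcal C(f)$ and that Shearer's condition holds with a fixed slack. As in~\cite{CGMPT}, the algorithm is given a partition of $V(G)$ into boundedly many parts, each consisting of well separated vertices. We show that each variable can compute its list of values deterministically, from a ball of constant radius, in such a way that \textbf{every run of the parallel MTA succeeds within a constant number of steps}. This number depends only on $b$, the maximal degree and the slack. In particular, it does not depend on $f$.

The theorem also allows exponential growth of a small rate, which depends on the same three parameters. This rate is much smaller than the one allowed in~\cite{CGMPT}; see Remark~\ref{rem-main}\,(c).

\paragraph{Connections to distributed algorithms and descriptive combinatorics.}
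In Linial's \LOCAL{} model~\cite{Linial}, the LLL on $n$-vertex graphs of bounded degree needs $\Omega(\log\log n)$ randomised and $\Omega(\log n)$ deterministic rounds~\cite{Brandt,CKP}. Chang and Pettie~\cite{CP} conjectured that the first bound is tight under a polynomial criterion $p\le D^{-C}$, which would make the second one tight as well. Under such a criterion, $(\log\log n)^{O(1)}$ randomised rounds are known to suffice for bounded degrees~\cite{FG,RG,GHMN}, and recently for all degrees~\cite{FGHMN}. Deterministically, $(\log n)^{3+o(1)}$ rounds suffice under the familiar condition with slack~\cite{RG,GG}. The complexity drops to $O(\log^*n)$ under the exponential criterion $p<2^{-D}$~\cite{BGR}.

The authors of~\cite{CGMPT} point out that the complexity is not understood for graphs of subexponential growth. The speedup argument of~\cite{CKP} turns a deterministic algorithm with $O(\log^Cn)$ rounds into one with $O(\log^*n)$ rounds on $\mathcal C(f)$, provided that $\log f(r)=o(r^{1/C})$. To cover all subexponential $f$ in this way one would need the conjectured value $C=1$. Corollary~\ref{cor-local} settles the question unconditionally: \textbf{the LLL can be solved in $O(\log^*n)$ deterministic rounds on every class $\mathcal C(f)$}, up to the threshold $p_D$. As a consequence, on $\mathcal C(f)$ any randomised algorithm with $O(\log n)$ rounds for a locally checkable problem can be replaced by a deterministic one with $O(\log^*n)$ rounds (Corollary~\ref{cor-gap}). We do not settle the Chang--Pettie conjecture for general graphs.

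In descriptive combinatorics, \cite{CGMPT} gives Borel solutions on graphs of subexponential growth. Bernshteyn and Yu~\cite{BY} extended this to arbitrary random variables, and to dependency graphs of exponential growth rate less than $s$ when $p(\me\Delta)^s<1$. Bernshteyn and Weilacher~\cite{BW} proved a Borel LLL for finite separation index under a polynomial criterion. The solutions in~\cite{CGMPT,BY} are pointwise limits, while the general continuous versions of the LLL need an exponential criterion~\cite{BerCont,BerDist,BGR}. In Section~\ref{sec-cont} we obtain continuous solutions for free actions of groups of subexponential growth, and Borel solutions for Borel graphs of subexponential growth, both under Shearer's condition with slack.

\section{Algorithm and the results}

\subsection{Notation and conventions}\label{subsec-notation}

We write $\NN=\{0,1,\dots\}$ and $\NN_+=\{1,2,\dots\}$. Digraphs may be infinite and may have loops. The degree of a vertex is the number of vertices joined to it in either direction. Distances ignore directions, and $N(x,r)$ is the ball of radius $r$ around $x$ in $G$. If all degrees are at most $d$, then $|N(x,r)|\le(d+1)^r$. Following~\cite{CGMPT}, we let $\SubExp(R,\eps,d)$ be the class of digraphs with degrees at most $d$ in which
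\[
|N(x,3R)|\le(1+\eps)^R\qquad\text{for all }x.
\]
If $f$ is subexponential and $\eps>0$, then $\mathcal C(f)\subset\SubExp(R,\eps,f(1))$ for all large $R$.

We put $\bR^c(x):=b^{\Var(x)}\setminus\bR(x)$, and we assume that this set is empty when $\Var(x)=\emptyset$. For a set $I$ of clauses, $\Var(I):=\bigcup_{x\in I}\Var(x)$. In the \emph{dependency graph} $\Rel(G)$, two distinct vertices are adjacent when they share a variable; such vertices are at distance at most $2$ in $G$. Independent sets are taken in $\Rel(G)$, and $\Gamma(I)$ denotes $I$ together with its neighbours in $\Rel(G)$.

A \emph{partition} $\pi$ of $V(G)$ always has finitely many parts, numbered $1,\dots,|\pi|$. It is \emph{$r$-sparse} if distinct vertices of one part are at distance more than $2r$. A labelling of $V(G)$, defined for all triples $(G,\bR,\pi)$ in some class, is \emph{$r$-local} if its value at $v$ is determined by the isomorphism type of the rooted ball $N(v,r)$. Here the ball carries the edges of $G$, the numbers of the parts of $\pi$, and the sets $\bR(x)$ for $x\in N(v,r-1)$.

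For $q\colon V(G)\to[0,\infty)$ and a finite set $U\subset V(G)$, let
\[
Z_U(q):=\sum_{I\subset U\text{ independent}}(-1)^{|I|}q^I,\qquad\text{where } q^I:=\prod_{x\in I}q(x).
\]
For $x\in U$ we have
\begin{equation}\label{eq-deletion}
Z_U(q)=Z_{U\setminus\{x\}}(q)-q(x)\,Z_{U\setminus\Gamma(x)}(q).
\end{equation}
We call $q$ \emph{admissible} if $Z_U(q)>0$ for all finite $U$. This is Shearer's condition, and it makes sense for any graph in place of $\Rel(G)$. If $q$ is admissible and $0\le q'\le q$, then $q'$ is admissible. Indeed, write $q'=\theta q$ with $0\le\theta\le1$. Then $Z_U(q')$ is the mean of $Z_{U'}(q)$, where $U'$ retains each $x\in U$ independently with probability $\theta(x)$.

\subsection{Description of the algorithm}

A \emph{table} is a function $\tau\colon V(G)\times\NN\to b$. A \emph{run} of the MTA on $\tau$ produces colourings $\MT^0,\MT^1,\dots$ as follows. Start with $\row^0(v):=0$ for all $v$. Given $\row^j$, put
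\[
\MT^j(v):=\tau(v,\row^j(v)),
\]
choose any maximal independent subset $I_j$ of the set of clauses violated by $\MT^j$, and let
\[
\row^{j+1}(v):=\begin{cases}\row^j(v)+1&\text{if }v\in\Var(I_j),\\ \row^j(v)&\text{otherwise.}\end{cases}
\]
Once some $\MT^j$ satisfies $\bR$, the colouring no longer changes.

In~\cite{MT} the entries of $\tau$ are independent and uniformly random. In~\cite{CGMPT} all vertices in one part of a sparse partition $\pi$ share one random list. We use $\pi$ only as a schedule. Each entry of the table starts as the uniform distribution on $b$. The parts of $\pi$ then take turns, and each vertex in its turn modifies the distributions near it, making most of them point masses. At the end each entry takes its most likely colour. The precise construction is given in Section~\ref{sec-analysis}.

\subsection{Statement of the main result}

\begin{theorem}\label{thm-main}
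For all $d\in\NN_+$ and $\delta>0$ there is an integer $K=K(b,d,\delta)$ with the following property. Let $R\in\NN_+$, let $\bR$ be a local rule on a digraph $G$, and let $\pi$ be a partition of $V(G)$. Suppose that
\begin{enumerate}
\item $G\in\SubExp(R,1/K,d)$,
\item $\pi$ is $KR$-sparse, and
\item the function $(1+\delta)p$ is admissible.
\end{enumerate}
Then there is a table $\tau$ such that $\MT^K$ satisfies $\bR$ in every run of the MTA on $\tau$. Moreover, the labelling $v\mapsto\tau(v,\cdot)$ is $KR|\pi|$-local, by a rule which depends only on $b,d,\delta,R$ and $|\pi|$.
\end{theorem}

We prove this in Section~\ref{sec-analysis}.

\begin{remark}\label{rem-main}\leavevmode
\begin{enumerate}
\item Choose each $I_j$ greedily, going through the parts of $\pi$ in order. Each step is then $O(|\pi|)$-local, so the satisfying colouring $\MT^K$ is $O(KR|\pi|)$-local. On a finite digraph, a $KR$-sparse partition with at most $(d+1)^{2KR}$ parts can be found greedily. Thus we also get a sequential deterministic algorithm with running time $O(|V(G)|)$, as in~\cite{CGMPT}, but now under Shearer's condition.
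\item If $\Rel(G)$ has degrees less than $\Delta$, then the constant $1/(\me\Delta)$ is admissible~\cite{Shearer}. Hence the inequality $p\le(\me\Delta)^{-1-\delta}b^{-\eps d}$, assumed in~\cite{CGMPT} for $G\in\SubExp(R,\eps,d)$, implies our third hypothesis.
\item For $\delta\le1$ the proof gives $K=(d+1)^{O(d\delta^{-2}\log^2b)}$. The size of $K$ is irrelevant for subexponential growth. However, there are positive rates of exponential growth for which~\cite{CGMPT} and~\cite{BY} apply and Theorem~\ref{thm-main} does not.
\end{enumerate}
\end{remark}

Before turning to the \LOCAL{} model, we show that subexponential growth supplies the slack in Theorem~\ref{thm-main} even at the threshold $p_D$, if $D\ge3$. The proof refines the usual induction behind Theorem~\ref{thm-shearer}.

\begin{lemma}\label{lem-slack}
Let $f$ be subexponential, $D\ge2$ and $\beta\le p_D$, with $\beta<p_2=1/4$ if $D=2$. Then there is a constant $q>\beta$ which is admissible on every graph in $\mathcal C(f)$ with degrees at most $D$.
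\end{lemma}

\begin{proof}
We choose $q$ below and prove $Z_U:=Z_U(q)>0$ by induction on $|U|$. For $x\in U$ let $a(U,x):=1-Z_U/Z_{U\setminus\{x\}}$; we need $a(U,x)<1$. List the neighbours of $x$ in $U$ as $y_1,\dots,y_j$, and put $U_i:=U\setminus\{x,y_1,\dots,y_{i-1}\}$. Call the pairs $(U_i,y_i)$ the \emph{children} of $(U,x)$. By~\eqref{eq-deletion},
\begin{equation}\label{eq-recursion}
a(U,x)=q\prod_{i=1}^j\frac1{1-a(U_i,y_i)}.
\end{equation}
Call a pair \emph{thin} if it has at most $D-1$ children. Every child is thin. If $D=2$, take $q=1/4$. Then~\eqref{eq-recursion} inductively gives $a<1/2$ for thin pairs and $a<1$ for all pairs.

Let $D\ge3$, and choose $k$ with $f(k)<(D-1)^k$. We claim that every thin pair $(U,x)$ has, in some generation $0\le i<2k$, a descendant with at most $D-2$ children. Suppose not. Then every non-backtracking walk of length at most $2k$ which starts with one of the $D-1$ edges from $x$ into $U$ follows a line of descent, and so repeats no vertex. There are $(D-1)^k$ such walks of length $k$. They have distinct endpoints, since two with the same endpoint would yield a walk of the same kind which returns to $x$. This contradicts the choice of $k$.

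Put $g_0:=q(1-1/D)^{2-D}$ and $g_{i+1}:=g_0/(1-g_i)$. For $q=p_D$ we have $g_0=(1-1/D)/D$, so $g_i<1/D$ for all $i$. Also $p_D<(1-1/D)^D$. By continuity we can fix $q>p_D$ with $g_0,\dots,g_{2k-1}<1/D$ and $q<(1-1/D)^D$. Now~\eqref{eq-recursion} shows inductively that a thin pair with a descendant as above in generation $i$ has $a\le g_i<1/D$. Hence every pair has $a\le q(1-1/D)^{-D}<1$.
\end{proof}

In the \emph{distributed LLL}, each vertex $x$ of an $n$-vertex graph $H$ holds an event $E_x$ determined by some independent random variables, and vertices whose events share a variable are adjacent. Each vertex knows its event, the laws of its variables and a unique identifier of $O(\log n)$ bits. In one round it may exchange arbitrary messages with its neighbours. The vertices must agree on values of the variables for which no event occurs. We use Linial's theorem~\cite{Linial} that a graph of bounded degree can be properly coloured with boundedly many colours in $O(\log^*n)$ deterministic rounds.

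\begin{corollary}\label{cor-local}
Let $f$, $D$ and $\beta$ be as in Lemma~\ref{lem-slack}. There is a deterministic \LOCAL{} algorithm which solves the distributed LLL in $O(\log^*n)$ rounds whenever $H\in\mathcal C(f)$ has degrees at most $D$ and every event has probability at most $\beta$. No assumption is made on the number of variables or on their laws.
\end{corollary}

\begin{proof}
Take $q$ from Lemma~\ref{lem-slack}. For this proof, choose $b$ large and $\delta>0$ small so that
\[
(1+\delta)\Bigl(\beta+2^D\sqrt{(D+1)/b}\,\Bigr)\le q.
\]
The vertices whose events use a given variable form a clique $Q$ of $H$. Merge all variables with the same clique into one variable $X_Q$. Each event now has at most $2^D$ variables.

Next we make the variables discrete. Replace the law of $X_Q$ by the uniform law on a list of $b$ independent samples from it. For $x\in Q$, the new probability of $E_x$ is an average of $b$ independent random numbers in $[0,1]$ whose mean is the old probability. So the squared changes, summed over $x\in Q$, have expectation at most $(D+1)/b$. Fix a list for which each change is at most $\sqrt{(D+1)/b}$. Disjoint cliques can be treated simultaneously, so by Linial's theorem we can treat all cliques in $O(\log^*n)$ rounds. Afterwards every event has probability at most $q/(1+\delta)$.

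We now have a local rule on the digraph $G$ whose vertices are the events and the variables, with an edge from each event to each of its variables. Its degrees are at most $d:=2^D$, and its balls of radius $r$ have at most $(2^D+1)f(r)$ vertices. So $G\in\SubExp(R,1/K,d)$ for a constant $R$. Apart from isolated vertices, $\Rel(G)$ is a subgraph of $H$, so $(1+\delta)p$ is admissible by Lemma~\ref{lem-slack}. Linial's theorem, applied to a power of $G$, gives a $KR$-sparse partition of bounded size. By Theorem~\ref{thm-main} and Remark~\ref{rem-main}\,(a), a constant number of further rounds gives a solution.
\end{proof}

\begin{remark}\label{rem-sharp}
The following known examples show that Corollary~\ref{cor-local} is sharp.
\begin{enumerate}
\item Properly colouring a cycle with a large fixed number of colours is an instance of the LLL, and it needs $\Omega(\log^*n)$ rounds~\cite{Linial,CPS}.
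\item Orienting a cycle so that no vertex is a sink is an instance with $D=2$ and $\beta=1/4$, and it needs $\Omega(n)$ rounds. This also shows that Theorem~\ref{thm-main} fails for $\delta=0$.
\item If $p_D<\beta<1$, a finite instance may have no solution~\cite{Shearer}. Let $a_0:=0$ and $a_{i+1}:=\beta/(1-a_i)^{D-1}$. Since $a(1-a)^{D-1}\le p_D$ on $[0,1]$, we have $a_{i+1}\ge(\beta/p_D)a_i$ as long as $a_i<1$. So there is a first $k$ with $a_{k+1}\ge1$. Take the complete $(D-1)$-ary tree with leaves at level $1$ and root at level $k+1$. Independently orient each edge between levels $i$ and $i+1$ towards level $i$ with probability $a_i$. Each vertex is a sink with probability at most $\beta$, but some vertex is always a sink.
\end{enumerate}
\end{remark}

The reduction of Chang and Pettie~\cite{CP} now gives a speedup theorem. Under the same kind of hypothesis, Bernshteyn~\cite[Theorem~2.15]{BerDist} obtained Borel solutions. Recall that a labelling problem is \emph{locally checkable} if it has finitely many labels and a labelling is correct exactly when it is correct on each ball of some fixed radius.

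\begin{corollary}\label{cor-gap}
Let $f$ be subexponential. Suppose that a locally checkable labelling problem is solved on all $n$-vertex graphs in $\mathcal C(f)$ by a randomised \LOCAL{} algorithm with $O(\log n)$ rounds and failure probability at most $1/n$. Then it is solved on these graphs by a deterministic algorithm with $O(\log^*n)$ rounds.
\end{corollary}

\begin{proof}
Let $n_0$ be a large constant, and consider the randomised algorithm for $n_0$ vertices, run on the given graph. The event $E_x$ that its output is incorrect at $x$ depends on the random strings within distance $s=O(\log n_0)$ of $x$. The ball of radius $s+1$ around $x$ has $n_0^{o(1)}$ vertices. Adding isolated vertices makes it an $n_0$-vertex graph in $\mathcal C(f)$, so $E_x$ has probability at most $1/n_0$. As dependency graph we take the $2s$-th power of the given graph. It has subexponential growth, and its degrees are at most $D:=\max\{3,f(2s)\}=n_0^{o(1)}$. Thus $1/n_0\le p_D$ for large $n_0$, and Corollary~\ref{cor-local} finds strings on which the algorithm makes no error. Running it on these strings takes a constant number of rounds.
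\end{proof}

\section{Analysis of the algorithm}\label{sec-analysis}

We first describe finite patterns whose absence from a table forces the MTA to stop, and we estimate their total weight. This part follows the standard analysis~\cite{MT,KS}, and avoiding large patterns is also the basis of the deterministic algorithms in~\cite{MT,CGH,Harris}. The new part, which starts in Subsection~\ref{subsec-rounding}, is a local construction of a table which avoids them.

\subsection{Witnesses}

A \emph{cascade} is a sequence $W=(W_0,\dots,W_k)$ of non-empty finite independent sets, its \emph{layers}, with $W_{i+1}\subset\Gamma(W_i)$ for $i<k$. These are the stable set sequences of~\cite{KS}. A cascade is \emph{rooted} if $|W_0|=1$. We write $|W|:=\sum_i|W_i|$ and $q^W:=\prod_iq^{W_i}$.

Let $T\in\NN_+$; its value will be fixed in Subsection~\ref{subsec-guards}. A \emph{cell} is a pair $(v,i)\in V(G)\times\{0,\dots,T\}$, and we say that it lies \emph{over} $v$. Given a rooted cascade $W=(W_0,\dots,W_T)$, let
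\[
\row_W(v,k):=|\{k'>k\colon v\in\Var(W_{k'})\}|.
\]
To a clause $y\in W_k$ we assign the cells $(v,\row_W(v,k))$ with $v\in\Var(y)$. Different pairs $(y,k)$ receive disjoint sets of cells. Let $S(W)$ be the union of these sets, so $|S(W)|\le d|W|$ if $G$ has degrees at most $d$.

A \emph{witness} is a pair $\omega=(W,a)$, where $W$ is a rooted cascade with exactly $T+1$ layers and $a\colon S(W)\to b$ has the following property: for all $k$ and $y\in W_k$, the colouring $v\mapsto a(v,\row_W(v,k))$ of $\Var(y)$ belongs to $\bR^c(y)$. The witness \emph{occurs} in a table $\tau$ if $\tau$ agrees with $a$ on $S(W)$. All clauses and variables of a witness are within distance $2T+1$ of its root, and so within distance $4T+2$ of each other.

\begin{lemma}\label{lem-witness}
If no witness occurs in $\tau$, then $\MT^T$ satisfies $\bR$ in every run on $\tau$.
\end{lemma}

\begin{proof}
Suppose that $\MT^T$ violates a clause, and pick $x\in I_T$. Consider the pairs $(y,j)$ with $j\le T$ and $y\in I_j$. Draw an arrow from $(y,j)$ to $(z,i)$ if $i<j$ and $\Var(y)\cap\Var(z)\ne\emptyset$.

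Every pair $(y,j)$ with $j\ge1$ sends an arrow to some $(z,j-1)$. Otherwise no variable of $y$ was resampled between $\MT^{j-1}$ and $\MT^j$, so $y$ was violated by $\MT^{j-1}$ and could have been added to $I_{j-1}$.

Let $P$ be the finite set of pairs reachable from $(x,T)$. The \emph{depth} of a pair in $P$ is the greatest length of a directed path to it from $(x,T)$. By the previous paragraph, the greatest depth is exactly $T$. Let $W_k$ consist of the clauses of the pairs of depth $k$. If two distinct pairs in $P$ share a variable, then their times differ, so they are joined by an arrow and the earlier one is deeper. Hence $W_k$ is independent. A pair of depth $k+1$ receives an arrow from a pair of depth $k$, so $W_{k+1}\subset\Gamma(W_k)$. Thus $W=(W_0,\dots,W_T)$ is a rooted cascade.

Let $(y,j)\in P$ have depth $k$, and let $v\in\Var(y)$. The number $\row^j(v)$ counts the pairs $(z,i)$ with $i<j$ and $v\in\Var(z)$. These are exactly the pairs in $P$ of depth greater than $k$ which involve $v$, and there is at most one at each depth. So $\row^j(v)=\row_W(v,k)$. Since $\MT^j$ violates $y$, the restriction of $\tau$ to $S(W)$ makes $W$ into a witness which occurs in $\tau$.
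\end{proof}

\subsection{Counting witnesses}

We need to count the cascades which contain a given clause in any layer, not only those rooted at it. Identity~\eqref{eq-log} below is a form of the logarithmic lemma for heaps of pieces~\cite{Viennot}, and~\eqref{eq-ks} is due to Kolipaka and Szegedy~\cite{KS}. We include the proofs.

\begin{lemma}\label{lem-count}
Let $\lambda>1$ and suppose that $\lambda q$ is admissible. Then for every $y\in V(G)$,
\[
\sum_W\frac{q^W}{|W|}\le\log\frac{\lambda}{\lambda-1},
\]
where the sum is over all rooted cascades which contain $y$ in some layer.
\end{lemma}

\begin{proof}
Fix a finite set $U$. In this proof $I,J,J'$ range over its independent subsets, all cascades lie in $U$, and $Z_U$ means $Z_U(q)$. For $S\subset U$ we have
\[
\sum_{J\subset S}q^JZ_{U\setminus\Gamma(J)}
=\sum_{J'}(-1)^{|J'|}q^{J'}\sum_{J\subset J'\cap S}(-1)^{|J|}=Z_{U\setminus S}.
\]
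Put $\sigma(I):=q^IZ_{U\setminus\Gamma(I)}/Z_U\ge0$. Taking $S=U\cap\Gamma(I)$ gives
\[
\sigma(I)=q^I\Bigl(1+\sum_{\emptyset\ne J\subset\Gamma(I)}\sigma(J)\Bigr).
\]
Let $I\ne\emptyset$, and let $c_k$ be the sum of $q^W$ over the cascades with $k$ layers and $W_0=I$. Iterating the last identity $k$ times writes $\sigma(I)$ as $c_1+\dots+c_k$ plus a remainder between $0$ and $c_{k+1}\max_JZ_{U\setminus\Gamma(J)}/Z_U$. So $\sum_kc_k$ converges, the remainder tends to $0$, and
\begin{equation}\label{eq-ks}
\sigma(I)=\sum_{W\colon W_0=I}q^W.
\end{equation}
Apply this to the admissible function $sq$, where $0<s\le1$, and sum over the singletons $I$. By~\eqref{eq-deletion},
\[
\sum_{W\text{ rooted}}s^{|W|}q^W=\sum_{x\in U}\frac{sq(x)Z_{U\setminus\Gamma(x)}(sq)}{Z_U(sq)}=-s\frac{\mathrm d}{\mathrm ds}\log Z_U(sq).
\]
Dividing by $s$ and integrating over $(0,1]$, we get
\begin{equation}\label{eq-log}
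\sum_{W\text{ rooted}}\frac{q^W}{|W|}=-\log Z_U.
\end{equation}

Now let $y\in U$. Subtracting~\eqref{eq-log} for $U\setminus\{y\}$, we see that the cascades containing $y$ contribute $\log(Z_{U\setminus\{y\}}/Z_U)$. The function $q$ stays admissible when its value at $y$ is multiplied by $\lambda$, so~\eqref{eq-deletion} gives $Z_{U\setminus\{y\}}>\lambda q(y)Z_{U\setminus\Gamma(y)}$. Using~\eqref{eq-deletion} again, $Z_U>(1-1/\lambda)Z_{U\setminus\{y\}}$. Since $U$ was an arbitrary finite set containing $y$, the lemma follows.
\end{proof}

\subsection{Interlude: A rounding lemma}\label{subsec-rounding}

Let $\Sigma$ be the simplex of probability distributions on $b$, and let $X$ be a finite set. A coordinate $u\in X$ is \emph{floating} in $\mu\in\Sigma^X$ if $\mu_u$ is not a point mass. For $0<\alpha<1$, an \emph{$\alpha$-polynomial} on $\Sigma^X$ is a finite sum of \emph{monomials}
\[
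c\prod_{u\in S}\mu_u(a(u))^\alpha,\qquad\text{where }c\ge0,\ S\subset X,\ a\in b^S.
\]

The method of Beck and Fiala~\cite{BF} uses the fact that $m$ linear functions can be kept constant while all but $m$ coordinates are rounded. The next lemma is an analogue for $\alpha$-polynomials. Its bound does not depend on their degrees. The last step of the proof, which bounds the number of large eigenvalues of a normalised matrix by its trace, is a device from algorithmic discrepancy theory; see~\cite{BDG,LRR,BLV}.

\begin{lemma}\label{lem-round}
Let $m\ge1$, let $\Phi_1,\dots,\Phi_m$ be $\alpha$-polynomials on $\Sigma^X$, and let $\mu\in\Sigma^X$. Then there is $\nu\in\Sigma^X$ with at most $m/(1-\alpha)$ floating coordinates such that $\Phi_i(\nu)\le\Phi_i(\mu)$ for all $i$.
\end{lemma}

\begin{proof}
For $s>0$ consider the continuous function
\[
F_s(\nu):=\sum_{i=1}^m\exp\bigl(s(\Phi_i(\nu)-\Phi_i(\mu))\bigr)
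\]
on the compact set $\Sigma^X$. Among its minimisers choose $\nu=\nu^s$ for which the supports of the distributions $\nu_u$ have the least total size. Since $F_s(\nu)\le F_s(\mu)=m$, we have $\Phi_i(\nu)\le\Phi_i(\mu)+(\log m)/s$ for all $i$. We will show that $\nu$ has at most $m/(1-\alpha)$ floating coordinates. This is a closed condition, so any limit point of $\nu^s$ as $s\to\infty$ then proves the lemma.

Let $Y$ be the set of floating coordinates of $\nu$ and let $n:=|Y|$. We may assume that $n>m$. For each $u\in Y$ pick two colours $e_u\ne e'_u$ in the support of $\nu_u$. For small $\xi\in\RR^Y$, perturb $\nu$ by adding $\xi_u$ to $\nu_u(e_u)$ and subtracting it from $\nu_u(e'_u)$. As a function of $\xi$, each monomial is either identically zero or smooth and positive. All derivatives below are taken at $\xi=0$.

Let $g$ be a positive monomial and put $\gamma:=\nabla\log g$. Each factor of $g$ is the $\alpha$-th power of an affine function of one coordinate. Hence
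\[
\partial_u\partial_vg=g\gamma_u\gamma_v\quad(u\ne v),\qquad\partial_u^2g=(1-1/\alpha)\,g\gamma_u^2.
\]
Put $c_i:=s\exp(s(\Phi_i(\nu)-\Phi_i(\mu)))>0$. Let $C$ be the sum of the matrices $c_i\,g\,\gamma\gamma^{\mathsf T}$ over all $i$ and all positive monomials $g$ of $\Phi_i$, and let $E:=\diag(C)$ be its diagonal part. Then $C$ is positive semidefinite, and
\begin{equation}\label{eq-hessian}
\nabla^2F_s=C-\frac1\alpha E+s\sum_{i=1}^mc_i\,\nabla\Phi_i\,\nabla\Phi_i^{\mathsf T}.
\end{equation}

All diagonal entries of $C$ are positive. Indeed, if $C_{uu}=0$, then no positive monomial involves $\nu_u(e_u)$ or $\nu_u(e'_u)$. Move all the mass of $e'_u$ to $e_u$. The positive monomials are unchanged, and the others remain zero because no support grows. This gives a minimiser with smaller total support, which is impossible.

Since $\nu$ is a minimiser, the matrix~\eqref{eq-hessian} is positive semidefinite. The vectors $\xi$ orthogonal to all $\nabla\Phi_i$ form a subspace of dimension at least $n-m$, and on this subspace $\xi^{\mathsf T}C\xi\ge\alpha^{-1}\xi^{\mathsf T}E\xi$. By the min-max principle, $E^{-1/2}CE^{-1/2}$ has at least $n-m$ eigenvalues which are at least $1/\alpha$. This matrix is positive semidefinite and has trace $n$. Therefore $(n-m)/\alpha\le n$, that is, $n\le m/(1-\alpha)$.
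\end{proof}

\subsection{Some ideas behind the construction}

We give each witness a weight which is essentially the $\alpha$-th power of its probability under the current distributions. We want to round cells while keeping all weights below $1$. A \emph{guard} is the total weight of the witnesses passing near a given vertex. By Lemma~\ref{lem-round}, we can round a cell without increasing any guard as long as the floating cells outnumber the guards by a constant factor.

So we keep guards only at balls which contain many floating cells and are disjoint from each other. Slow growth lets us find a bounded set of such balls which affects at most twice as many guards as it has balls, and there we can make progress. We stop when every ball has few floating cells. A witness is connected, so only a small proportion of its cells is then floating, and the slack pays for rounding those crudely.

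The remaining difficulty is that a ball with many floating cells may be unguarded for a while, because it overlaps a guarded one. Its guard must still be small when its turn comes. We arrange this by ranking the balls and letting a guard of higher rank watch a larger region, which contains the regions of all balls waiting for it.

\subsection{States and guards}\label{subsec-guards}

We now fix the constants, each depending only on $b$, $d$ and $\delta$. Let $\lambda:=(1+\delta)^{1/4}$. Choose $\alpha\in(0,1)$ and then $h,t\in\NN_+$ so that
\begin{equation}\label{eq-constants}
b^{(1-\alpha)d}\le\lambda,\qquad h\ge\frac2{1-\alpha},\qquad b^{3h/t}\le\lambda.
\end{equation}
Let $L:=(d+1)^{4t}$, and choose an integer $T\ge t$ so large that
\begin{equation}\label{eq-T}
(d+1)^{4tL+1}\cdot\log\frac\lambda{\lambda-1}\cdot\sup_{m>T}m\lambda^{-m}<1.
\end{equation}
Finally, put
\[
\ell:=4tL+4T+2t+2,\qquad K:=15\ell.
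\]
For the rest of this section, let $G$, $\bR$, $\pi$ and $R$ satisfy the hypotheses of Theorem~\ref{thm-main} with this $K$, and let $\rho:=5R\ell$.

Give each vertex $z$ a \emph{rank} $\chi(z)\in\{1,\dots,L\}$ so that distinct vertices at distance at most $4t$ have different ranks. To do so, go through the parts of $\pi$ in order, and let each vertex take the least rank not yet used within distance $4t$. The labelling $\chi$ is $4t|\pi|$-local.

A \emph{state} $\mu$ assigns a distribution $\mu_u\in\Sigma$ to each cell $u$. The \emph{weight} of a witness $\omega=(W,a)$ is
\[
w_\omega(\mu):=\lambda^{|W|}\prod_{u\in S(W)}\mu_u(a(u))^\alpha.
\]
For $z\in V(G)$, let $\Omega_z$ be the finite set of witnesses which have a cell over $N(z,4t\chi(z))$. The \emph{guard} of $z$ is
\[
\Phi_z(\mu):=\sum_{\omega\in\Omega_z}w_\omega(\mu).
\]
It is an $\alpha$-polynomial. All clauses and variables involved in it lie within distance $4tL+4T+2=\ell-2t$ of $z$.

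Let $\Bl(z)$ be the set of cells over $N(z,2t)$. In a given state, we call $z$ \emph{heavy} if $\Bl(z)$ contains more than $h$ floating cells. We call $z$ \emph{active} if it is heavy and no heavy vertex within distance $4t$ has a higher rank.

\begin{lemma}\label{lem-active}
In every state the following hold.
\begin{enumerate}
\item The blocks of distinct active vertices are disjoint.
\item For every heavy vertex $x$ there is an active vertex $z\in N(x,4tL)$ with $\Omega_x\subset\Omega_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the blocks of two distinct heavy vertices meet, then the vertices are within distance $4t$. Their ranks differ, so one of them is not active. This proves (a).

If $x$ is heavy but not active, there is a heavy $x'\in N(x,4t)$ with $\chi(x')>\chi(x)$. Then $N(x,4t\chi(x))\subset N(x',4t\chi(x'))$, so $\Omega_x\subset\Omega_{x'}$. After fewer than $L$ such steps we reach an active vertex. This proves (b).
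\end{proof}

We call a state $\mu$ \emph{safe} if
\begin{equation}\label{eq-safe}
w_\omega(\mu)<1\text{ for every witness }\omega,\qquad\Phi_x(\mu)<1\text{ for every heavy vertex }x.
\end{equation}

\begin{lemma}\label{lem-start}
The state $\mu^0$ in which all distributions are uniform is safe.
\end{lemma}

\begin{proof}
Put $q:=\lambda^3p$, so that $\lambda q=(1+\delta)p$ is admissible. A rooted cascade $W$ with $T+1$ layers underlies exactly $p^Wb^{|S(W)|}$ witnesses. By~\eqref{eq-constants}, their total weight in $\mu^0$ is
\[
\lambda^{|W|}\,p^W\,b^{(1-\alpha)|S(W)|}\le\lambda^{2|W|}p^W=|W|\lambda^{-|W|}\cdot\frac{q^W}{|W|}.
\]
If these witnesses belong to $\Omega_z$, then $W$ contains a clause from $N(z,4tL+1)$. Since $|W|>T$, Lemma~\ref{lem-count} and~\eqref{eq-T} give $\Phi_z(\mu^0)<1$ for every $z$. Every witness belongs to some $\Omega_z$, so all weights are less than $1$ as well.
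\end{proof}

\subsection{Local moves}

The next lemma is the only place where the growth assumption is used.

\begin{lemma}\label{lem-move}
Let $\mu$ be a safe state in which $x$ is heavy. Then there is a safe state $\nu$ which differs from $\mu$ only at floating cells of $\mu$ over $N(x,\rho)$ and has fewer floating cells over this ball. It can be found from the restrictions of $G$, $\bR$, $\chi$ and $\mu$ to $N(x,\rho)$.
\end{lemma}

\begin{proof}
Let $A$ be the set of vertices which are active in $\mu$. By Lemma~\ref{lem-active}\,(b) we can pick $z\in A\cap N(x,4tL)$. Put $A_j:=A\cap N(z,j\ell)$, so that $|A_0|=1$. Applying the growth assumption $\ell$ times gives
\[
|A_{3R}|\le|N(z,3R\ell)|\le(1+1/K)^{R\ell}\le\me^R<2^{3R}.
\]
Hence there is $j<3R$ with $|A_{j+1}|\le2|A_j|$.

Let $X$ be the set of floating cells in $\bigcup_{y\in A_j}\Bl(y)$. By Lemma~\ref{lem-active}\,(a) we have $|X|>h|A_j|$. Keep all cells outside $X$ as in $\mu$, and regard the guards $\Phi_y$ with $y\in A_{j+1}$ as $\alpha$-polynomials on $\Sigma^X$. Lemma~\ref{lem-round} gives a state $\nu$ in which none of these guards has increased, and in which the number of floating cells in $X$ is at most
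\[
\frac{|A_{j+1}|}{1-\alpha}\le\frac{2|A_j|}{1-\alpha}\le h|A_j|<|X|.
\]
A vertex $y\in A\setminus A_{j+1}$ is at distance more than $\ell$ from $A_j$. So no cell of $X$ lies over $N(y,\ell-2t)$, and $\Phi_y$ is unchanged. We conclude that
\begin{equation}\label{eq-guards}
\Phi_y(\nu)\le\Phi_y(\mu)<1\qquad\text{for all }y\in A.
\end{equation}

Let us check that $\nu$ is safe. If the weight of a witness $\omega$ has changed, then $\omega$ has a cell in $\Bl(y)$ for some $y\in A_j$. Thus $\omega\in\Omega_y$, and $w_\omega(\nu)\le\Phi_y(\nu)<1$ by~\eqref{eq-guards}. Next, let $x'$ be heavy in $\nu$. No new floating cell was created, so $x'$ is heavy in $\mu$. Lemma~\ref{lem-active}\,(b), applied to $\mu$, gives $y\in A$ with $\Omega_{x'}\subset\Omega_y$. Hence $\Phi_{x'}(\nu)\le\Phi_y(\nu)<1$.

Whether a vertex is active is decided within distance $6t\le\ell$ of it, and its guard is also determined within distance $\ell$. So the whole construction takes place within distance $4tL+3R\ell+\ell<\rho$ of $x$.
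\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

To \emph{clear} a vertex $x$ in a safe state means to apply Lemma~\ref{lem-move} until $x$ is not heavy. This ends, because each application reduces the finite number of floating cells over $N(x,\rho)$. Clearing $x$ preserves safety, creates no floating cells, and reads and changes data only in $N(x,\rho)$. The vertices of this ball lie in distinct parts of $\pi$. We can therefore fix all choices so that the outcome depends only on the isomorphism type of the labelled ball.

Start from the safe state $\mu^0$. Go through the parts of $\pi$ in order, and clear all vertices of the current part simultaneously. Their balls of radius $\rho$ are disjoint, so these operations commute. Each condition in~\eqref{eq-safe}, including the heaviness of the vertex concerned, depends on finitely many cells, and so is affected by only finitely many of the operations. Thus the state remains safe, even if $G$ is infinite. A cleared vertex never becomes heavy again. So we end with a safe state $\mu$ which has no heavy vertices.

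For each cell $u$, let $\tau(u)$ be the least colour which maximises $\mu_u$. Put $\tau(v,i):=0$ for $i>T$. Then $\mu_u(\tau(u))\ge1/b$ for every cell, and $\mu_u(\tau(u))=1$ if $u$ is not floating.

Suppose that a witness $\omega=(W,a)$ occurs in $\tau$. Its clauses form a connected set of at most $|W|$ vertices in $\Rel(G)$. A walk around a spanning tree lists all of them using at most $2|W|$ entries. Cut this list into segments of at most $t$ entries each. Since $|W|>T\ge t$, we need at most $2|W|/t+1\le3|W|/t$ segments. If a segment starts at $z$, then all variables of its clauses lie in $N(z,2t)$. Thus $S(W)$ is covered by at most $3|W|/t$ blocks, and so it contains at most $3h|W|/t$ floating cells. By~\eqref{eq-constants},
\[
w_\omega(\mu)\ge\lambda^{|W|}\,b^{-3h|W|/t}\ge1,
\]
which contradicts safety. So no witness occurs in $\tau$. By Lemma~\ref{lem-witness}, in every run the colouring $\MT^T$ satisfies $\bR$, and then $\MT^K=\MT^T$.

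It remains to check locality. The ranks are $4t|\pi|$-local. When one part of $\pi$ is processed, the new distributions over a vertex $v$ depend only on the previous data in $N(v,2\rho)$. Hence $v\mapsto\tau(v,\cdot)$ is $(4t+2\rho)|\pi|$-local, and $4t+2\rho\le3\rho=KR$. \qed

\section{Continuous and Borel versions of the Lov\'asz Local Lemma}\label{sec-cont}

Our solution is a local function of the input and of a sparse partition, so it inherits their regularity. No limit has to be taken.

Let a finitely generated group $\Lambda$ act freely by homeomorphisms on a zero-dimensional Polish space $V$, and let $F\subset\Lambda$ be finite and non-empty. Let $G$ be the digraph on $V$ with $\Var(x)=F\cdot x$. We identify $b^{\Var(x)}$ with $b^F$, and we call a local rule \emph{continuous} if the map $x\mapsto\bR(x)\subset b^F$ is locally constant.

\begin{theorem}\label{thm-cont}
Suppose that $\Lambda$ has subexponential growth, that $\bR$ is continuous, and that $(1+\delta)p$ is admissible for some $\delta>0$. Then there is a continuous colouring $V\to b$ which satisfies $\bR$.
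\end{theorem}

\begin{proof}
Let $d:=2|F|$ and $K:=K(b,d,\delta)$. Choose $R$ with $G\in\SubExp(R,1/K,d)$. The action is free and continuous, so each point has a clopen neighbourhood whose distinct points are at distance more than $2KR$ in $G$. Hence $V$ is a disjoint union of countably many clopen sets $V_1,V_2,\dots$ with this property. Go through them in order, and give each point the least positive integer not yet used within distance $2KR$. By induction on $i$, this labelling is continuous on $V_1\cup\dots\cup V_i$. It takes at most $(d+1)^{2KR}$ values, so it defines a $KR$-sparse partition $\pi$ into clopen sets.

For every $r$, the isomorphism type of the labelled ball $N(x,r)$ is now a locally constant function of $x$. So the local satisfying colouring given by Theorem~\ref{thm-main} and Remark~\ref{rem-main}\,(a) is continuous.
\end{proof}

For Borel digraphs and Borel local rules we use the definitions of~\cite[Section~4]{CGMPT}. We need two standard facts which are recorded there. A Borel digraph of bounded degree has a Borel $r$-sparse finite partition for every $r$ (this goes back to~\cite{KST}). On such a digraph, a local function of a Borel labelling with countably many values is Borel.

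\begin{theorem}\label{thm-borel}
Let $\bR$ be a Borel local rule on a Borel digraph $G$, and suppose that $(1+\delta)p$ is admissible, where $\delta>0$. If $G\in\SubExp(R,1/K(b,d,\delta),d)$ for some $R$ and $d$, then there is a Borel colouring which satisfies $\bR$. In particular, this holds whenever $G\in\mathcal C(f)$ for a subexponential $f$.
\end{theorem}

\begin{proof}
Take a Borel $KR$-sparse partition, and apply Theorem~\ref{thm-main} and Remark~\ref{rem-main}\,(a). The resulting colouring is local, and hence Borel.
\end{proof}

\begin{remark}
For subexponential growth, Lemma~\ref{lem-slack} shows that both theorems apply whenever $\Rel(G)$ has degrees at most $D$, with $D\ge3$, and $p\le p_D$. Some geometric assumption is needed. As explained in~\cite[Section~4]{CGMPT}, the acyclic Borel graphs of Marks~\cite{Marks} carry instances which meet the LLL condition with slack and have no Borel solution. We do not know whether continuous or local solutions exist for all the rates of exponential growth at which~\cite{CGMPT} and~\cite{BY} give Borel ones.
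\end{remark}

\end{document}
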